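\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}

\title{Big Monodromy on Arbitrary Subvarieties\\ of Moduli Spaces of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Lawrence-Venkatesh strategy for the Shafarevich conjecture requires lower bounds for the monodromy of a family over every subvariety of its base. We prove such bounds for the degree $d$ cyclic covers of an $n$-dimensional polarized manifold $(Y,L)$ branched along smooth divisors in $|L^{d}|$, and in particular over the space of smooth hypersurfaces in $\mathbb{P}^{n}$. Over any subvariety with $k \gg 1$ moduli, the algebraic monodromy group has a classical simple factor of rank at least $ck$, and a simple factor whose orbit in the variety of Hodge flags has dimension at least $ck^{2}/(\log d)^{2n+7}$. The constants are independent of $d$ and of the subvariety. The first bound has the optimal order of magnitude, and so does the second up to the logarithm. This gives a nearly quadratic lower bound for the invariant $\Delta$ introduced by Urbanik.
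\end{abstract}

\tableofcontents

\section{Introduction}

Let $f : X \to S$ be a smooth projective family of complex varieties of dimension $n$, let $\mathbb{V} = R^{n} f_{*} \mathbb{Z}$, and let $\varphi$ be the period map. The method of Lawrence and Venkatesh \cite{LV} can show that integral points are not Zariski dense in $S$ when $\mathbb{V}$ has large monodromy. To go further one must repeat the argument on the Zariski closure of the integral points, and nothing is known about this subvariety in advance. One is therefore led to study the following invariants for all irreducible $Z \subset S$ at once.

\begin{defn}
We write $\bH_{Z}$ for the algebraic monodromy group of $Z$, that is, the identity component of the complex Zariski closure of the monodromy of $\mathbb{V}$ on the smooth locus of $Z$. If $F^{\bullet}$ is the Hodge flag at a smooth point of $Z$ and $e \geq 0$ is an integer, we put
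\[ \Delta(Z) = \dim (\bH_{Z} \cdot F^{\bullet}) - \dim \varphi(Z), \qquad \Delta_{e} = \min_{\dim Z > e} \Delta(Z) . \]
\end{defn}

Urbanik \cite{Urb} isolated $\Delta_{e}$ as the geometric input to the Lawrence-Venkatesh method. He gave a procedure which, for any one family, outputs lower bounds converging to $\Delta_{e}$. The procedure does not predict the size of the answer, and the question we take up is whether the monodromy of an arbitrary subvariety really is large.

For the full family of smooth hypersurfaces this is a theorem of Beauville \cite{Beau}, and for the associated cyclic covers it is due to Carlson and Toledo \cite{CT}. The infinitesimal methods of Green and Voisin \cite{Green, Voisin} bound from below the codimension of loci on which an extra Hodge class appears. Baldi, Klingler and Ullmo \cite{BKU} combine \cite{LV} with their results on the Hodge locus to confine the positive-dimensional part of the closure of the integral points to a fixed proper subvariety. None of these results says how much monodromy survives on a subvariety of very large codimension. The big monodromy theorems we know of which hold over arbitrary bases come from a group law on the ambient space. They concern subvarieties of abelian varieties \cite{LS, JKLM, KM} or of tori \cite{Ji}, and use Tannakian categories defined by convolution. As \cite{Urb} points out, it was not clear how to proceed without such a structure.

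We will allow any ambient space. Fix a smooth projective morphism $\cY \to B$ of complex varieties, with connected fibres of dimension $n \geq 1$, and a relatively ample line bundle $L$. The main example is $\cY = \mathbb{P}^{n}$ with $L = \mathcal{O}(1)$.

\begin{defn}
A \emph{family of degree $d$ pairs}, for $d \geq 2$, is an irreducible variety $Z$ with a map to $B$ and a section $F$ of $L^{d}$ on $\cY \times_{B} Z$ which cuts out a smooth divisor $D_{z}$ in each fibre $Y_{z}$. Its \emph{number of moduli} is the generic rank of the Kodaira-Spencer map
\[ T_{z} Z \to H^{1}(Y_{z}, T_{Y_{z}}(-\log D_{z})) . \]
We attach to it the family $f : X \to Z$ of cyclic covers $w^{d} = F$, and define $\mathbb{V}$, $\varphi$ and $\bH_{Z}$ using $f$.
\end{defn}

\noindent For $\mathbb{P}^{n}$ and $d \geq 3$, the number of moduli is the dimension of the image of $Z$ in the moduli space of hypersurfaces. We prove:

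\begin{thm}
\label{mainthm}
There are constants $c > 0$ and $k_{0}$, depending only on $(\cY, L)$, with the following property. For every $d \geq 2$ and every family $Z$ of degree $d$ pairs with $k \geq k_{0}$ moduli:
\begin{itemize}
\item[(i)] the group $\bH_{Z}$ has a simple factor of classical type and of rank at least $ck$;
\item[(ii)] the group $\bH_{Z}$ has a simple factor $\bG$ with
\[ \dim (\bG \cdot F^{\bullet}) \geq \frac{c \, k^{2}}{(\log d)^{2n+7}} . \]
\end{itemize}
\end{thm}

The full family has on the order of $d^{n}$ moduli, whereas (ii) forces $\Delta(Z) > 0$ as soon as $k$ exceeds a constant times a power of $\log d$. Up to logarithms, (ii) says that the dimension of $\varphi(Z)$ is always at most the square root of the dimension of the monodromy orbit. Proposition \ref{sharp} shows that neither power of $k$ can be increased.

\begin{rem}
We make the limits of the theorem explicit. It concerns the cohomology of the cyclic covers, and we do not prove its analogue for $H^{n-1}(D_{z})$ alone. Nor do we prove the Shafarevich conjecture for hypersurfaces, since the Lawrence-Venkatesh method also needs an estimate on the Galois side, which we do not supply. That conjecture would follow from Vojta's conjecture, a proof of which has recently been announced; see the discussion in \cite[\S1]{Mello}. We make no use of that announcement. Theorem \ref{mainthm} is an unconditional statement about complex subvarieties.
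\end{rem}

\subsection{Consequences for Hypersurfaces}

Let $S = S_{n,d}$ be the variety of nonsingular forms of degree $d \geq 3$ in $n+1$ variables, with its family of cyclic covers, and put $\Lambda = (\log d)^{2n+7}$. In terms of the invariant of \cite{Urb}, our result takes the following form.

\begin{thm}
\label{deltathm}
There are constants $c, C > 0$ depending only on $n$ such that
\[ \Delta_{e} \geq c \, e^{2} / \Lambda \qquad \text{whenever } \ C \Lambda \leq e < \dim S_{n,d} . \]
\end{thm}

We also obtain bounds on the size of families with degenerate monodromy.

\begin{cor}
\label{smallcor}
There is a constant $C$ depending only on $(\cY, L)$ such that the following hold for any family $Z$ of degree $d$ pairs with $k$ moduli.
\begin{itemize}
\item[(i)] If $\mathbb{V}_{\mathbb{C}}$ becomes a direct sum of local systems of rank at most $r$ on a finite cover of $Z$, where $r \geq 1$, then $k \leq Cr$.
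\item[(ii)] If $\Delta(Z) = 0$, for instance if the period map of $Z$ dominates a Shimura variety, then $k \leq C \Lambda$.
\end{itemize}
\end{cor}

The consequences for $p$-adic period maps and integral points are given in Section \ref{secLV}.

\subsection{Outline of the Method}

Fix a very general point of $Z$, with corresponding pair $(Y,D)$, and let $\fa$ be the image of the Kodaira-Spencer map. The cohomology of the cyclic cover splits into eigenspaces for the covering group. The top Hodge pieces of the non-trivial eigenspaces are the adjoint linear systems $T_{j} = H^{0}(Y, K_{Y} \otimes L^{j})$ for $0 < j < d$. The space $\fa$ acts on them through the derivative of the period map. The reason to use cyclic covers is that we may choose $j$.

For small $j$, no non-zero vector of $T_{j}$ is killed by much of $\fa$. This already forces a factor of large rank. It does not force a large orbit, since $\varphi(Z)$ might be open in a ball quotient. For $j$ close to $d$, the space $\fa T_{j}$ is not much larger than $T_{j}$. This is not how a sum of copies of the standard variation on a ball behaves. However, a vector of $T_{j}$ may now be killed by all of $\fa$. We arrange to have both properties at once.

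\begin{quote}
\textbf{Step One:} Find $j$ and a subspace $\fb \subset \fa$ such that $\dim \fb v \gg k/\log d$ for every non-zero $v \in T_{j}$, while $\dim \fb T_{j} \ll \dim T_{j}$.
\end{quote}

\noindent The point is that deformations killed by a section of $K_{Y} \otimes L^{2j}$ are supported on its divisor. They therefore generate a space whose dimension is bounded in terms of $j$, independently of $d$. A pigeonhole argument over dyadic values of $j$ then produces $\fb$.

\begin{quote}
\textbf{Step Two:} Show that a graded representation of a semisimple Lie algebra can contain such a configuration only if one simple factor has a large flag variety.
\end{quote}

\noindent This is done by counting weights. We carry out Step Two in Section \ref{secrep} and Step One in Section \ref{secgeo}.

The idea that the length of the Hodge filtration restricts the highest weights of the simple factors goes back to Zarhin \cite{Zarhin}. The study of subvarieties through multiplication maps on their tangent spaces follows \cite{Green, Voisin}, and the use of cyclic covers as a source of local systems on $S_{n,d}$ follows \cite{CT}.

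\section{Algebraic Monodromy and Hodge Gradings}
\label{secrep}

In this section we reduce the study of $\bH_{Z}$ to a problem about graded representations, and then solve that problem.

\subsection{Basic Properties of the Grading}

Let $\mathbb{V}$ be a polarizable integral variation of Hodge structure of weight $n$ on a smooth irreducible variety $Z$, with Hodge types $(p, n-p)$ for $0 \leq p \leq n$. Fix a Hodge generic point $z \in Z$. Write $V = \mathbb{V}_{\mathbb{C},z}$ and $\fh = \operatorname{Lie} \bH_{Z}$, and let $\mu_{V}$ be the operator acting by $p$ on $V^{p,n-p}$.

\begin{lem}
\label{gradinglem}
The Lie algebra $\fh$ is semisimple, and there is a semisimple element $\mu \in \fh$ with $\operatorname{ad} \mu = \operatorname{ad} \mu_{V}$ on $\fh$. Write $\fh = \bigoplus_{p \in \mathbb{Z}} \fh^{p}$ for the resulting grading.
\begin{itemize}
\item[(i)] Every subspace of $V$ stable under $\fh$ and $\mu_{V}$ is a direct sum of irreducible $\fh$-modules, on each of which $\mu_{V} - \mu$ is a scalar.
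\item[(ii)] The derivative of the period map at $z$, viewed as a map from $T_{z} Z$ to $\bigoplus_{p} \operatorname{Hom}(V^{p,n-p}, V^{p-1,n-p+1})$, takes values in $\fh^{-1}$.
\item[(iii)] If $\bG$ is a simple factor of $\bH_{Z}$ with Lie algebra $\fg$, then $\dim (\bG \cdot F^{\bullet}) \geq \dim \fg^{1}$.
\end{itemize}
\end{lem}

\begin{proof}
By the theorem of Deligne and Andr\'e \cite[Thm. 1]{Andre}, $\bH_{Z}$ is a normal subgroup of the derived Mumford-Tate group at $z$. Hence $\fh$ is semisimple and normalized by $\mu_{V}$. The element $\mu$ exists because all derivations of $\fh$ are inner. The operator $\mu_{V} - \mu$ commutes with $\fh$ and is semisimple. Decomposing its eigenspaces into irreducible $\fh$-modules gives (i).

A local period map takes values in the orbit $\bH_{Z} \cdot F^{\bullet}$; see \cite[Lem. 2.1]{Urb}. The tangent space to this orbit is $\bigoplus_{p<0} \fh^{p}$, so (ii) follows from Griffiths transversality. Likewise the tangent space to $\bG \cdot F^{\bullet}$ is $\bigoplus_{p<0} \fg^{p}$, and $\fg^{-1}$ is dual to $\fg^{1}$. This gives (iii).
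\end{proof}

For the rest of the section $\fh$ is any complex semisimple Lie algebra, with a $\mathbb{Z}$-grading defined by an element $\mu \in \fh$, and $W$ is a finite-dimensional irreducible $\fh$-module.

\begin{defn}
The \emph{top} of $W$ is the eigenspace $T \subset W$ for the largest eigenvalue of $\mu$. The \emph{length} of $W$ is the difference between the largest and smallest eigenvalues of $\mu$.
\end{defn}

\begin{notn}
We fix a Cartan subalgebra containing $\mu$, and call $\beta(\mu)$ the \emph{degree} of a root $\beta$. We choose positive roots so that every root of positive degree is positive, and write $E_{\beta}$ for a root vector. Let $\lambda$ be the highest weight of $W$ and $v_{\lambda} \in T$ a highest weight vector. We set
\[ \Phi_{\lambda} = \{ \text{roots } \beta \text{ of degree one with } (\lambda, \beta) > 0 \} . \]
For a subspace $\fb \subset \fh$, we write $\fb T$ for the span of all $bv$ with $b \in \fb$ and $v \in T$.
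\end{notn}

We use two standard facts.
\begin{itemize}
\item[(a)] If $(\nu, \beta) > 0$, then $E_{-\beta}$ is injective on the weight space $W_{\nu}$.
\item[(b)] Let $h$ be an element of a Cartan subalgebra of a reductive Lie algebra, acting with real eigenvalues on the algebra and on an irreducible module. The vectors killed by all $E_{\gamma}$ with $\gamma(h) > 0$ are exactly those in the top eigenspace of $h$. This eigenspace is irreducible under the centralizer of $h$.
\end{itemize}
In particular $T$ is an irreducible $\fh^{0}$-module. For a root $\beta$ of degree one, $E_{-\beta} v_{\lambda}$ is non-zero exactly when $\beta \in \Phi_{\lambda}$. Thus $\dim \fh^{-1} v_{\lambda} = |\Phi_{\lambda}|$.

\begin{lem}
\label{ranklem}
Suppose $W$ has length at most $n$. Then the roots in $\Phi_{\lambda}$ belong to at most $n$ simple ideals of $\fh$. Moreover $|\Phi_{\lambda}| \leq 15 n r$, where $r$ is the largest rank of a simple ideal.
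\end{lem}

\begin{proof}
Let $\beta_{1}, \dots, \beta_{t}$ be a maximal set of pairwise orthogonal roots in $\Phi_{\lambda}$. Applying (a) repeatedly shows that $\lambda - \beta_{1} - \cdots - \beta_{t}$ is a weight of $W$, so $t \leq n$. Every root in $\Phi_{\lambda}$ is non-orthogonal to some $\beta_{i}$, and hence lies in the same simple ideal as $\beta_{i}$. In a classical root system of rank $r$, at most $4r$ positive roots are non-orthogonal to a given root. An exceptional system of rank $r$ has at most $15r$ positive roots in all.
\end{proof}

\subsection{Weights of Small Representations}

For the classical algebras we use the usual coordinates $e_{1}, \dots, e_{N}$, with the standard inner product. We call the vectors $\pm e_{a}$ \emph{signed coordinates}, and call $a$ their \emph{axis}. A root has the form $x + y$, where $x$ and $y$ are signed coordinates on different axes, of opposite signs in type $A$. In types $B$ and $C$ there are also the roots $x$ and $2x$, respectively.

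\begin{lem}
\label{sparselem}
Let $\fh$ be simple and classical, with $\mu \neq 0$. Suppose that $W$ has length at most $n$, that $\dim W \leq 2^{u-1}$ for an integer $u$, and that $\fh$ has rank greater than $2u+2$. Then every weight of $W$ lies in $\mathbb{Z}^{N}$, has at most $u$ non-zero coordinates, and has all coordinates in $[-n,n]$. In type $A$ this holds for a suitable extension of $W$ to $\mathfrak{gl}_{N}$.
\end{lem}

\begin{proof}
The Weyl orbit of a weight has at most $2^{u-1}$ elements. In types $B$, $C$ and $D$, a weight with $t$ non-zero coordinates has at least $2^{t-1}$ images under sign changes, so $t \leq u$. As $N > u$, this also excludes half-integral weights.

In type $A$, extend $W$ to $\mathfrak{gl}_{N}$ with integral weights. Let $N_{1} \geq N_{2} \geq \cdots$ be the multiplicities of the values taken by the coordinates of a weight. Its orbit has size
\[ \prod_{i \geq 2} \binom{N_{1} + \cdots + N_{i}}{N_{i}} \geq \prod_{i \geq 2} 2^{N_{i}} = 2^{N - N_{1}} . \]
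So all but at most $u$ coordinates take one common value. Since $N > 2u+2$, two weights that differ by a root have the same common value. By irreducibility it is the same for all weights, and twisting by a multiple of the trace makes it zero.

Finally, the highest root $\theta$ has degree at least one, and $\lambda - \langle \lambda, \theta^{\vee} \rangle \theta$ is a weight. Hence $\langle \lambda, \theta^{\vee} \rangle \leq n$. This number equals $\lambda_{1} - \lambda_{N}$ in type $A$, equals $\lambda_{1} + \lambda_{2}$ in types $B$ and $D$, and equals $\lambda_{1}$ in type $C$. As $\lambda$ is dominant and has a zero coordinate, all its coordinates lie in $[-n,n]$. Every weight lies in the convex hull of the Weyl orbit of $\lambda$, so the same bound holds for all weights.
\end{proof}

\subsection{A Growth Criterion}

We can now carry out Step Two.

\begin{prop}
\label{growthprop}
Suppose that $W$ has length at most $n$, and that $\dim W \leq 2^{u-1}$ for an integer $u \geq 2$. Let $s > 0$ and $\rho \geq 1$, and let $\fb \subset \fh^{-1}$ be a subspace with
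\[ \dim \fb v_{\lambda} \geq s \qquad \text{and} \qquad \dim \fb T \leq \rho \dim T . \]
Then some simple ideal $\fg \subset \fh$ satisfies
\[ \dim \fg^{1} \geq \frac{s^{2}}{32 \, n^{2} \rho \, (u+1)^{2n+5}} . \]
\end{prop}

\begin{rem}
The model case is the standard representation of $\mathfrak{sl}_{p+q}$, with graded pieces of dimensions $p$ and $q$. The hypotheses then give $q \geq s$ and $\rho p \geq s$, so $\dim \fg^{1} = pq \geq s^{2}/\rho$. The work lies in handling arbitrary representations.
\end{rem}

We first treat the case where $\fh$ is simple and $\fb$ is spanned by root vectors.

\begin{lem}
\label{simplelem}
Let $W$, $u$ and $\rho$ be as in Proposition \ref{growthprop}, and suppose $\fh$ is simple. Let $A \subset \Phi_{\lambda}$ be a set of $s \geq 1$ roots, and let $\fb$ be spanned by the $E_{-\beta}$ with $\beta \in A$. If $\dim \fb T \leq \rho \dim T$, then
\[ \dim \fh^{1} \geq \frac{s^{2}}{32 \rho \, (u+1)^{2n+5}} . \]
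\end{lem}

\begin{proof}
Since $\dim \fh^{1} \geq s$, we may assume $s > 15(u+1)^{2}$. Then $\fh$ has more than $15(u+1)^{2} \geq 135$ positive roots. It is therefore classical of rank greater than $2u+2$, and Lemma \ref{sparselem} applies.

Each $\beta \in A$ involves a signed coordinate $x$ with $(\lambda, x) > 0$, and there are at most $u$ such $x$. Fix one which occurs in at least $s/u$ roots of $A$. Let $Q$ be the set of signed coordinates $y$ on other axes for which $x + y \in A$, and put $q = |Q|$. At most one root is a positive multiple of $x$, so
\begin{equation}
\label{qbound}
q \geq s/u - 1 \geq s/(2u) \geq 4u .
\end{equation}
Let $P$ be the orbit of $x$ under the Weyl group of $\fh^{0}$, and put $p = |P|$. If $x' \in P$ and $y \in Q$ lie on different axes, then $x' + y$ is a root of degree one. Each root arises in this way at most twice, so
\begin{equation}
\label{pqbound}
\dim \fh^{1} \geq p(q-2)/2 \geq pq/4 .
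\end{equation}
It remains to bound $p$ from below.

For a weight $\nu$ of $T$, let $T_{\nu}$ be its weight space and put $t(\nu) = \max_{x' \in P} (\nu, x')$. This is an integer in $[-n,n]$. Let $m_{t}$ be the sum of $\dim T_{\nu}$ over the weights with $t(\nu) = t$. We claim that
\begin{equation}
\label{raise}
m_{t} \leq u(u+1) \sum_{t' > t} m_{t'} \qquad \text{for } t \leq 0 .
\end{equation}
Given $\nu$ with $t(\nu) = t$, choose $x' \in P$ with $(\nu, x') = t$. The weights of $T$ are stable under the Weyl group of $\fh^{0}$, and $(\lambda, x) > 0$. So the top eigenvalue of $x'$ on $T$ is positive. By (b), the operators $E_{\gamma}$ then define an injection
\[ T_{\nu} \longrightarrow \bigoplus_{\gamma} T_{\nu + \gamma} , \]
where $\gamma$ ranges over the roots of degree zero with $(\gamma, x') > 0$. Each target weight $\nu' = \nu + \gamma$ has $t(\nu') > t$.

We count the pairs $(\nu, \gamma)$ that can give a fixed weight $\nu'$. If $t = 0$, then $(\nu', x') > 0$, which leaves at most $u$ choices for $x'$. If $t < 0$, then $\nu$ is negative on all of $P$, so $p \leq u$ and again there are at most $u$ choices. Given $x'$, the root $\gamma$ is either the unique positive multiple of $x'$ that is a root, or has the form $x' + y'$. In the second case the reflection in $\gamma$ sends $x'$ to $-y'$. Thus $-y' \in P$, which gives $(\nu, y') \geq 0$ and hence $(\nu', y') > 0$. This leaves at most $u$ choices for $y'$. There are therefore at most $u(u+1)$ pairs, which proves \eqref{raise}.

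Applying \eqref{raise} for $t = 0, -1, \dots, -n$ gives $\dim T \leq (u+1)^{2n+2} \sum_{t > 0} m_{t}$. The Weyl group of $\fh^{0}$ is transitive on $P$, so
\begin{equation}
\label{fraction}
\sum_{(\nu, x) > 0} \dim T_{\nu} \geq \frac{1}{p} \sum_{t > 0} m_{t} \geq \frac{\dim T}{p \, (u+1)^{2n+2}} .
\end{equation}

Now let $\nu$ be a weight of $T$ with $(\nu, x) > 0$. At least $q - 2u \geq q/2$ elements $y \in Q$ satisfy $(\nu, y) = 0$. For each of them, (a) shows that $E_{-x-y}$ embeds $T_{\nu}$ into the part of $\fb T$ of weight $\nu' = \nu - x - y$. Since $(\nu', y) = -1$, a given $\nu'$ arises from at most $u$ pairs $(\nu, y)$. Together with \eqref{fraction}, this gives
\[ \rho \dim T \geq \dim \fb T \geq \frac{1}{u} \cdot \frac{q}{2} \cdot \frac{\dim T}{p \, (u+1)^{2n+2}} . \]
Hence $p \geq q / (2 \rho (u+1)^{2n+3})$. Substituting this into \eqref{pqbound} and using \eqref{qbound} completes the proof.
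\end{proof}

\begin{proof}[Proof of \ref{growthprop}]
We degenerate $\fb$ to a span of root vectors. Choose a cocharacter $\xi$ of the maximal torus of the simply connected group with Lie algebra $\fh$, with two properties. First, the integers $\langle \beta, \xi \rangle$ are distinct as $\beta$ ranges over the roots of degree one. Second, their values on $\Phi_{\lambda}$ exceed their values on the other roots of degree one. Those other roots are orthogonal to $\lambda$, so an integral multiple of a small generic rational perturbation of $\lambda$ will do.

Let $\fb_{0} = \lim_{t \to 0} \xi(t) \fb$, the limit being taken in the Grassmannian of $\fh^{-1}$. Put a basis of $\fb$ in echelon form, ordering the $E_{-\beta}$ by decreasing $\langle \beta, \xi \rangle$. Then $\fb_{0}$ is spanned by the leading root vectors. The projection of $\fb$ to the span of $\{ E_{-\beta} : \beta \in \Phi_{\lambda} \}$ has rank $\dim \fb v_{\lambda} \geq s$. Hence at least $s$ of the leading roots lie in $\Phi_{\lambda}$. Since $\xi(t)$ preserves $T$, the dimension of $(\xi(t) \fb) T$ does not depend on $t$. By semicontinuity of rank, $\dim \fb_{0} T \leq \rho \dim T$.

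By Lemma \ref{ranklem}, there is a simple ideal $\fg$ containing a set $A \subset \Phi_{\lambda}$ of at least $s/n$ leading roots. Let $\fb_{1} \subset \fb_{0}$ be the span of the corresponding root vectors. Write $W = W' \otimes W''$, where $W'$ is an irreducible $\fg$-module and $W''$ is an irreducible module for the complementary ideal. Then $T = T' \otimes T''$, where $T'$ and $T''$ are the tops, and $\fb_{1} T = (\fb_{1} T') \otimes T''$. It follows that $\dim \fb_{1} T' \leq \rho \dim T'$. The length and dimension of $W'$ are at most those of $W$, so Lemma \ref{simplelem} applies to $\fg$, $W'$ and $A$.
\end{proof}

\section{Infinitesimal Tools for Cyclic Covers}
\label{secgeo}

In this section we carry out Step One. Let $Y$ be a fibre of $\cY \to B$, let $F \in H^{0}(Y, L^{d})$ have smooth divisor $D$, and let $\pi : X \to Y$ be the cyclic cover $w^{d} = F$. We write
\[ \cT = T_{Y}(-\log D), \qquad A_{j} = K_{Y} \otimes L^{j}, \qquad T_{j} = H^{0}(Y, A_{j}) . \]
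The letters $c$ and $C$ denote positive constants depending only on $(\cY, L)$, which may change from line to line.

\subsection{The Hodge Structure of a Cyclic Cover}

A section $v \in T_{j}$ defines a map $\cT \to \cT \otimes A_{j}$. For $\theta \in H^{1}(\cT)$ we denote its image in $H^{1}(\cT \otimes A_{j})$ by $\theta v$.

\begin{lem}
\label{cycliclem}
For $0 < j < d$ there is an eigenspace $V_{j} \subset H^{n}(X, \mathbb{C})$ of the covering group with
\[ V_{j}^{n,0} = T_{j}, \qquad V_{j}^{n-1,1} = H^{1}(\cT \otimes A_{j}), \qquad \dim V_{j} \leq C d^{n} . \]
In a family of degree $d$ pairs, a tangent vector with Kodaira-Spencer class $\theta \in H^{1}(\cT)$ acts on $V_{j}^{n,0}$, through the derivative of the period map, by $v \mapsto \theta v$.
\end{lem}

\begin{proof}
By \cite[Lem. 3.16]{EV}, the eigensheaf decomposition of $\pi_{*} \Omega^{p}_{X}$ is
\[ \pi_{*} \Omega^{p}_{X} = \Omega^{p}_{Y} \oplus \bigoplus_{i=1}^{d-1} \Omega^{p}_{Y}(\log D) \otimes L^{-i} . \]
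Take $i = d - j$, and use $\Omega^{n}_{Y}(\log D) = K_{Y} \otimes L^{d}$ and $\Omega^{n-1}_{Y}(\log D) = \cT \otimes K_{Y} \otimes L^{d}$. This gives the two Hodge pieces.

The invariant part of $\pi_{*} T_{X}$ is $\cT$, and under this identification the Kodaira-Spencer class of $X$ is that of $(Y,D)$. By Griffiths' theorem \cite{Gri}, the derivative of the period map is cup product with this class followed by contraction. This is the stated map.

Finally, $V_{j}$ is the $n$th cohomology of a rank one local system on the affine variety $Y \setminus D$ with non-trivial monodromy around $D$. Its ordinary and compactly supported cohomology agree, so both vanish outside degree $n$. Hence $\dim V_{j} = |\chi(Y \setminus D)| = |c_{n}(\cT)| \leq C d^{n}$.
\end{proof}

\subsection{Deformations Killed by a Section}

Let $\Sigma$ be the Atiyah bundle of $L$, that is, the bundle of differential operators of order at most one on $L$. These operators act on $L^{d}$ by the Leibniz rule. As $D$ is smooth, applying them to $F$ gives an exact sequence of vector bundles
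\begin{equation}
\label{atiyah}
0 \to \cT \to \Sigma \to L^{d} \to 0 .
\end{equation}
For $\mathbb{P}^{n}$ one has $\Sigma = \mathcal{O}(1)^{n+1}$, and the surjection is given by the partial derivatives of $F$.

The bundle $\Sigma$ does not depend on $d$ or $F$. Serre vanishing, Riemann-Roch and semicontinuity on $B$ therefore give the bounds
\begin{equation}
\label{upper}
h^{i}(\mathcal{E} \otimes L^{t}) \leq C (t+1)^{n} \qquad (i, t \geq 0)
\end{equation}
for $\mathcal{E}$ any of $K_{Y}$, $\Sigma$, $\Sigma \otimes K_{Y}$ and $\Sigma \otimes K_{Y}^{2}$. They also give an integer $j_{0} \geq 1$, depending only on $(\cY, L)$, such that
\begin{equation}
\label{lower}
\dim T_{j} \geq c j^{n} \qquad (j \geq j_{0}) .
\end{equation}
From \eqref{atiyah} and \eqref{upper} we deduce
\begin{equation}
\label{total}
h^{1}(\cT) \leq C d^{n}, \qquad h^{1}(\cT \otimes A_{j}) \leq C (d+j)^{n} \quad (j \geq 1) .
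\end{equation}

\begin{defn}
For non-zero $g \in T_{i}$, we put $N_{g} = \{ \theta \in H^{1}(\cT) : \theta g = 0 \}$.
\end{defn}

For these subspaces, the dependence on $d$ in \eqref{total} disappears.

\begin{lem}
\label{kernellem}
For all $i, j \geq 1$ and all non-zero $g \in T_{i}$,
\[ \dim N_{g} \leq C i^{n} \qquad \text{and} \qquad \dim (N_{g} T_{j}) \leq C (i+j)^{n} . \]
\end{lem}

\begin{proof}
Let $E$ be the divisor of $g$, with its scheme structure, and let $M$ be a line bundle. The kernel of multiplication by $g$,
\[ H^{1}(\cT \otimes M) \to H^{1}(\cT \otimes M \otimes A_{i}) , \]
is a quotient of $H^{0}(E, \cT \otimes M \otimes A_{i})$. The sequence \eqref{atiyah} is locally split, so it remains exact on $E$, however singular $E$ may be. The kernel therefore has dimension at most
\[ h^{0}(E, \Sigma \otimes M \otimes A_{i}) \leq h^{0}(Y, \Sigma \otimes M \otimes A_{i}) + h^{1}(Y, \Sigma \otimes M) . \]
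For $M = \mathcal{O}_{Y}$ the kernel is $N_{g}$. For $M = A_{j}$ it contains $N_{g} T_{j}$, because multiplications by sections commute. In both cases we conclude by \eqref{upper}.
\end{proof}

\subsection{Choosing an Eigenspace}

\begin{prop}
\label{scaleprop}
There are constants $C_{0}$ and $\rho \geq 1$, depending only on $(\cY, L)$, with the following property. Suppose $d > j_{0}$, and let $\fa \subset H^{1}(\cT)$ be a subspace of dimension $k$. Then:
\begin{itemize}
\item[(i)] we have $\dim \fa v \geq k - C_{0}$ for every non-zero $v \in T_{j_{0}}$;
\item[(ii)] there are an integer $j$ with $j_{0} \leq j < d$ and a subspace $\fb \subset \fa$ such that $\dim \fb T_{j} \leq \rho \dim T_{j}$, and
\[ \dim \fb v \geq \frac{k - C_{0}}{\log_{2}(2d)} \qquad \text{for every non-zero } v \in T_{j} . \]
\end{itemize}
\end{prop}

\begin{proof}
Put $j_{r} = 2^{r} j_{0}$, and let $R$ be the largest integer with $j_{R} < d$. Thus $R + 1 \leq \log_{2}(2d)$. For $0 \leq r \leq R$ define
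\[ \kappa_{r} = \max_{0 \neq g \in T_{j_{r}}} \dim (\fa \cap N_{g}) , \]
and set $\kappa_{R+1} = k$. Lemma \ref{kernellem} bounds $\kappa_{0}$ by a constant $C_{0}$, which proves (i).

The $R+1$ differences $\kappa_{r+1} - \kappa_{r}$ sum to at least $k - C_{0}$. Choose $r$ for which the difference is at least $(k - C_{0})/(R+1)$, and put $j = j_{r}$. We define $\fb$ in one of two ways.

If $r < R$, let $g \in T_{2j}$ attain the maximum defining $\kappa_{r+1}$, and take $\fb = \fa \cap N_{g}$. Lemma \ref{kernellem} gives $\dim \fb T_{j} \leq C (3j)^{n}$. If $r = R$, take $\fb = \fa$. Then $d \leq 2j$, and \eqref{total} gives a bound of the same form. In either case \eqref{lower} yields $\dim \fb T_{j} \leq \rho \dim T_{j}$ for a constant $\rho$.

In either case we also have $\dim \fb = \kappa_{r+1}$. So for non-zero $v \in T_{j}$,
\[ \dim \fb v = \dim \fb - \dim (\fb \cap N_{v}) \geq \kappa_{r+1} - \kappa_{r} . \]
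This proves (ii), the lower bound being trivial when $k \leq C_{0}$.
\end{proof}

\section{Main Results}

\subsection{Lower Bounds on Monodromy}

\begin{proof}[Proof of \ref{mainthm}]
Replace $Z$ by its smooth locus. Choose a Hodge generic point $z$ at which the Kodaira-Spencer map has rank $k$, and let $\fa \subset H^{1}(\cT)$ be its image. We take $k_{0} > 2C_{0}$, so that $k - C_{0} \geq k/2$. By \eqref{total} we have $k \leq Cd^{n}$, so after enlarging $k_{0}$ we may assume $d > j_{0}$.

The covering group acts on the whole family, so each $V_{j}$ is stable under $\fh$ and $\mu_{V}$. By Lemma \ref{gradinglem}(i), we may write $V_{j}$ as a direct sum of irreducible $\fh$-modules $W$ compatible with the Hodge decomposition. Each has length at most $n$. We have $T_{j} = \bigoplus_{W} (W \cap T_{j})$, and $W \cap T_{j}$ is the top of $W$ whenever it is non-zero. By Lemmas \ref{gradinglem}(ii) and \ref{cycliclem}, the action of $\fa$ on $T_{j}$ is induced by a linear map $\fa \to \fh^{-1}$.

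For (i), take $j = j_{0}$ and any $W$ with $W \cap T_{j} \neq 0$. Proposition \ref{scaleprop}(i) gives
\[ |\Phi_{\lambda}| = \dim \fh^{-1} v_{\lambda} \geq \dim \fa v_{\lambda} \geq k/2 . \]
By Lemma \ref{ranklem}, some simple ideal of $\fh$ has rank at least $k/(30n)$. It is classical provided $k_{0} > 240 n$.

For (ii), take $j$ and $\fb$ from Proposition \ref{scaleprop}(ii). Since
\[ \fb T_{j} = \bigoplus_{W} \fb (W \cap T_{j}) , \]
there is a summand $W$ for which $T = W \cap T_{j}$ is non-zero and $\dim \fb T \leq \rho \dim T$. Its highest weight vector is a non-zero element of $T_{j}$, so
\[ \dim \fb v_{\lambda} \geq s := \frac{k}{2 \log_{2}(2d)} . \]
By Lemma \ref{cycliclem} we have $\dim W \leq Cd^{n}$. We may thus apply Proposition \ref{growthprop} to the image of $\fb$ in $\fh^{-1}$, with $u + 1 \leq C \log d$. We obtain a simple ideal $\fg$ with
\[ \dim \fg^{1} \geq \frac{s^{2}}{32 \, n^{2} \rho \, (u+1)^{2n+5}} \geq \frac{c \, k^{2}}{(\log d)^{2n+7}} . \]
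Lemma \ref{gradinglem}(iii) completes the proof.
\end{proof}

The derivative of the period map factors through the Kodaira-Spencer map, so $\dim \varphi(Z) \leq k$. Theorem \ref{mainthm}(ii) therefore gives
\begin{equation}
\label{deltaZ}
\Delta(Z) \geq c \, k^{2}/\Lambda - k \qquad \text{for } k \geq k_{0} .
\end{equation}

\begin{proof}[Proof of \ref{deltathm}]
By \eqref{atiyah}, the kernel of the Kodaira-Spencer map of $S_{n,d}$ is the image of $H^{0}(\Sigma)$, which has dimension at most $(n+1)^{2}$. A subvariety $Z$ with $\dim Z > e$ thus has $k > e - (n+1)^{2}$ moduli. If $e \geq C\Lambda$ with $C$ large, then $k \geq \max(e/2, k_{0})$, and the first term on the right of \eqref{deltaZ} is at least $2k$. Hence $\Delta(Z) \geq c k^{2}/(2\Lambda) \geq c e^{2}/(8 \Lambda)$.
\end{proof}

\begin{proof}[Proof of \ref{smallcor}]
After enlarging $C$ we may assume $k \geq k_{0}$. Passing to a finite cover does not change $\bH_{Z}$. In case (i), every simple ideal of $\fh$ acts faithfully on some summand, and so has rank less than $r$. We conclude by Theorem \ref{mainthm}(i). Case (ii) is immediate from \eqref{deltaZ}.
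\end{proof}

\subsection{Families that Nearly Attain the Bounds}

The following examples show that Theorem \ref{mainthm} has the right shape both for large and for small subvarieties.

\begin{prop}
\label{sharp}
There are constants $c, C > 0$ depending only on $n$ such that, for every divisor $a \geq C$ of $d$, there is a subvariety $Z \subset S_{n,d}$ with the following properties. It has $k$ moduli, where $c a^{n} \leq k \leq C a^{n}$, and every simple factor of $\bH_{Z}$ has rank at most $Ck$ and dimension at most $Ck^{2}$.
\end{prop}

\begin{proof}
Put $t = d/a$. Let $Z$ consist of the forms $G(x_{0}^{t}, \dots, x_{n}^{t})$, where $G$ has degree $a$, and its divisor is smooth and forms a simple normal crossings divisor with the coordinate hyperplanes. These forms are nonsingular. We have $\dim Z = \binom{a+n}{n}$, which differs from $k$ by at most $(n+1)^{2}$.

The fibres of $X \to Z$ are abelian covers of $\mathbb{P}^{n}$ via $(x_{0}^{t} : \cdots : x_{n}^{t})$, branched inside this normal crossings divisor. The covering group acts on the whole family, so its eigenspaces are stable under monodromy. The invariant part of $H^{n}$ has dimension at most one. For a non-trivial character, let $E$ be the union of the components around which it ramifies. As in Lemma \ref{cycliclem}, its eigenspace has dimension $|\chi(\mathbb{P}^{n} \setminus E)| \leq C a^{n}$. Each simple ideal of $\fh$ acts faithfully on one of these eigenspaces.
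\end{proof}

\section{Application to Lawrence-Venkatesh}
\label{secLV}

We now insert Theorem \ref{deltathm} into the machinery of \cite{LV}, in the form given in \cite[\S5]{Urb}. Let $K$ be a number field. Regard $S = S_{n,d}$ and its family $f$ of cyclic covers as defined over $\mathcal{O}_{K,N} = \mathcal{O}_{K}[N^{-1}]$, with $N$ sufficiently divisible. Fix a prime $p \nmid N$ and an unramified place $v$ of $K$ above $p$.

We use two results of \cite{Urb}, both of which rest on the Ax-Schanuel theorem of Bakker and Tsimerman \cite{BT}.
\begin{itemize}
\item[(A)] \cite[Lem. 5.3(ii)]{Urb}: Let $\psi_{p}$ be a rigid-analytic local period map on $S_{\mathbb{C}_{p}}$, and let $O$ be an algebraic subvariety of the flag variety with $\dim O \leq \Delta_{e}$. Then $\psi_{p}^{-1}(O)$ lies in an algebraic subvariety of dimension at most $e$.
\item[(B)] \cite[Prop. 5.1]{Urb}: For $s \in S(\mathcal{O}_{K,N})$, let $\phi_{s}$ be the crystalline Frobenius on $H^{n}_{\mathrm{dR}}(X_{s}/K_{v})$. Consider the Hodge flags which, together with $\phi_{s}$, give the filtered $\phi$-module of a global Galois representation having the same semisimplification as $H^{n}_{\textrm{\'et}}(X_{s,\overline{K}}, \mathbb{Q}_{p})$. Let $O_{s}$ be their Zariski closure. If $\dim O_{s} \leq \Delta_{e}$ for all $s$, then the Zariski closure of $S(\mathcal{O}_{K,N})$ has dimension at most $e$.
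\end{itemize}
For our family, the unknown quantity $\Delta_{e}$ can be removed from both statements.

\begin{prop}
\label{LVprop}
There is a constant $C$ depending only on $n$ such that the following hold for every $\kappa \geq 0$, with $e(\kappa) = C(\sqrt{\kappa \Lambda} + \Lambda)$.
\begin{itemize}
\item[(i)] If $\dim O \leq \kappa$, then $\psi_{p}^{-1}(O)$ lies in an algebraic subvariety of dimension at most $e(\kappa)$.
\item[(ii)] Let $\Omega$ be a disk, contained in a residue disk of $S$ at $v$, on which a local period map is defined. Suppose that the centralizer of the linear Frobenius $\phi^{[K_{v} : \mathbb{Q}_{p}]}$ of the special fibre has dimension at most $\kappa$. Then the points $s \in \Omega(K_{v})$ for which $H^{n}_{\textrm{\'et}}(X_{s,\overline{K_{v}}}, \mathbb{Q}_{p})$ is isomorphic to a given representation of $\operatorname{Gal}(\overline{K_{v}}/K_{v})$ lie in an algebraic subvariety of dimension at most $e(\kappa)$.
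\item[(iii)] If $\dim O_{s} \leq \kappa$ for all $s \in S(\mathcal{O}_{K,N})$, then the Zariski closure of $S(\mathcal{O}_{K,N})$ has dimension at most $e(\kappa)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $e = \lfloor e(\kappa) \rfloor$. There is nothing to prove if $e \geq \dim S$. Otherwise Theorem \ref{deltathm} gives $\Delta_{e} \geq \kappa$, provided $C$ is large enough. Parts (i) and (iii) then follow from (A) and (B).

For (ii), the Gauss-Manin connection identifies the de Rham cohomology groups of the fibres over $\Omega(K_{v})$ compatibly with Frobenius \cite[\S3]{LV}. By the crystalline comparison theorem, two points with isomorphic Galois representations have isomorphic filtered $\phi$-modules. Their Hodge flags therefore lie in a single orbit of the centralizer of $\phi^{[K_{v} : \mathbb{Q}_{p}]}$. We apply (i) to the closure of this orbit.
\end{proof}

For example, suppose the linear Frobenius in (ii) has distinct eigenvalues. Its centralizer then has dimension equal to the rank of $\mathbb{V}$, which is $O(d^{n+1})$. For fixed $n$, the points of $\Omega(K_{v})$ with a given local Galois representation thus lie in a subvariety of dimension at most $d^{(n+1)/2 + o(1)}$, whereas $S$ has dimension of order $d^{n}$.

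\end{document}
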